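\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\ve}[1]{\bm{#1}}
\newcommand{\q}[1]{\lfloor #1\rceil}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\AC}{\mathrm{ACDoF}}
\newcommand{\as}{\overset{\mathrm{a.s.}}{=}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Degrees of Freedom of Over-the-Air Computation over MIMO Gaussian Networks of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) of over-the-air computation (AirComp) are determined for a generic multiple-input multiple-output (MIMO) Gaussian network in which $J$ receivers all demand the sum of the sources held by $K$ transmitters. The numbers of nodes and the number of antennas at each node are arbitrary, and the channel may be time-varying or time-invariant. The AirComp DoF is the largest $d$ for which some randomized choice of one-shot precoders and combiners gives every node at least $d$ dimensions on average, while the end-to-end channel matrix has average rank at most $d$. This is a finite linear program that depends only on the antenna numbers. Dong, Sun and Jafar solved the case $K=J=2$, and left a gap between $1/K$ and $K/(2K-1)$ for the $K\times K$ single-input single-output (SISO) network. The SISO value is shown to be $k/(2k-1)$ with $k=\min\{K,J\}$. Closed forms are also derived for several MIMO families.
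\end{abstract}

\section{Introduction}

\subsection{Over-the-Air Computation}

A wireless channel adds the signals that are sent into it. AirComp uses this addition to deliver a sum of distributed data without delivering the summands \cite{NG}. With one receiver, the transmitters invert their channels, and each channel use yields a sum whose error is at the noise level.

\subsection{A Degrees of Freedom Perspective}

With several receivers, inverting the channels toward one of them leaves the others misaligned. Dong, Sun and Jafar \cite{DSJ} measure the loss by the AirComp DoF, the number of sums per channel use that all receivers can estimate with noise-level error. For two transmitters with $M_1,M_2$ antennas and two receivers with $N_1,N_2$ antennas, they prove that the generic value is
\begin{align}\label{eq:DSJ}
\min\Big\{M_1,M_2,N_1,N_2,\tfrac13\max\{M_1+M_2,N_1+N_2\}\Big\}.
\end{align}
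Their MIMO achievability proof uses channel matrices that are independent over time. For the $K\times K$ SISO network with $K\ge3$, they give the bounds $1/K\le\AC\le K/(2K-1)$ and pose the gap as an open problem.

\subsection{AirComp for Many Receivers}

A simple idea explains why the DoF need not vanish in a large network. Choose an auxiliary number $\theta$ at each channel use and write the SISO channel gains as $h_{ji}=\theta+\xi_{ji}$. Apart from noise, receiver $j$ observes
\begin{align*}
y_j=\theta\sum_i x_i+\sum_i\xi_{ji}x_i .
\end{align*}
Let each $x_i$ be a polynomial of high degree in the $\xi$ variables, with source symbols as coefficients. Then $y_j$ is a polynomial in $(\xi,\theta)$ with about twice as many coefficients. A receiver that interpolates it finds the desired sums in the coefficient of $\theta$. This suggests $1/2$ DoF for any number of nodes. Our optimal scheme replaces $\theta+\xi_{ji}$ by a matrix fraction in $\theta$, whose degrees are read from a chain of subspaces of the channel.

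\subsection{Summary of Results}

Theorem~\ref{thm:main} gives the AirComp DoF of every generic network, with a converse that covers nonlinear codes. The value is the same for time-varying and time-invariant channels, and it does not change when transmitters and receivers are interchanged. Its SISO case, Theorem~\ref{thm:siso}, closes the gap in \cite{DSJ} at the upper bound. Corollary~\ref{cor:two} recovers \eqref{eq:DSJ} and extends it to three receivers, where two new bounds appear. Corollary~\ref{cor:many} gives a closed form when there are many receivers with equal antenna numbers.

\subsection{Related Work}

Before \cite{DSJ}, Suh, Goela and Gastpar \cite{SGG} studied sum multicast over linear deterministic networks. For their symmetric $K$-user model they obtained inner and outer bounds with the factors $1/2$ and $K/(2K-1)$, respectively. Sun \cite{Sun} recently combined asymptotic alignment with the geometry of generic subspaces to solve a different problem, symmetric distributed linear computation at one server over separate links. Inequality \eqref{eq:balanced} below is a dual form of the balance condition used there.

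Several of our tools are borrowed. Polynomial precoding comes from Cadambe and Jafar \cite{CJ}, and its counterpart for constant channels from Motahari et al.\ \cite{MGMK}. Decoding the coefficients of a received polynomial and then processing it formally is the method of aligned network diagonalization \cite{SA}. The polytope in Section~\ref{sec:results} is a Harder--Narasimhan polytope in the sense of Baumann, Kamnitzer and Tingley \cite{BKT}, who noted the uniqueness property of its vertices that we use. Lemma~\ref{lem:BL} is a Brascamp--Lieb inequality, proved by the critical-subspace induction of Bennett, Carbery, Christ and Tao \cite{BCCT}. The main new step is the construction in Section~\ref{sec:ach}, which turns a rank condition that holds only on average into exact computation at every receiver.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Entropy is $\Ent$ and differential entropy is $h$. The space of polynomials in $\theta$ of degree less than $\ell$ is $P_\ell$, so $P_0=0$. A polynomial with a negative degree bound is zero. A property holds for \emph{generic} $\m H$ if it holds on a nonempty Zariski-open set, and a rational map is \emph{dominant} if its image is Zariski dense. We use Chevalley's theorem that images of constructible sets are constructible, and the fact that a dense constructible set contains a nonempty Zariski-open set.

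\section{Problem Formulation}

We use the model of \cite{DSJ} with $K$ transmitters and $J$ receivers. Tx-$i$ has $M_i$ antennas and Rx-$j$ has $N_j$ antennas. Put $M=\sum_iM_i$ and $N=\sum_jN_j$. At channel use $\nu$,
\begin{align}
\ve y_j(\nu)=\sum_{i=1}^K\m H_{ji}(\nu)\ve x_i(\nu)+\ve z_j(\nu),\qquad j\in[J].
\end{align}
The noise entries are i.i.d.\ $\mathcal{CN}(0,\sigma^2)$, and $\rho=1/\sigma^2$. Let $\m H=[\m H_{ji}]\in\C^{N\times M}$, with $j$-th block row $\m H_j$. Let $X_i=\C^{M_i}$, $X=\bigoplus_iX_i$ and $Y_j=\C^{N_j}$, and let $\pi_i:X\to X_i$ be the projection.

The channel sequence $\mathcal H=\{\m H(\nu)\}$ is known to all nodes. The network is \emph{generic} if $\m H(1)$ has a density on $\C^{N\times M}$ and the matrices $\m H(\nu)$ are either i.i.d.\ (\emph{time-varying}) or all equal (\emph{time-invariant}).

\begin{definition}[Computation Code]
In an $(L,n)$ code, Tx-$i$ maps its source vector $\ve s_i\in\C^L$ to $n$ inputs with $\frac1n\sum_\nu\E\|\ve x_i(\nu)\|^2\le1$. All source symbols are i.i.d.\ $\mathcal{CN}(0,\sigma_s^2)$. Rx-$j$ maps its $n$ outputs to an estimate $\hat{\ve f}_j$ of $\ve f=\sum_i\ve s_i$. The mean-squared error is $\mathrm{MSE}=\sum_j\E\|\ve f-\hat{\ve f}_j\|^2$.
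\end{definition}

\begin{definition}[AirComp DoF]
For a given channel realization, $(L,n)$ is \emph{feasible} if there are $(L,n)$ codes, one for each $\rho$, with $\mathrm{MSE}=O(1/\rho)$ as $\rho\to\infty$. The AirComp DoF, written $\AC$, is the supremum of $L/n$ over feasible pairs.
\end{definition}

\section{Results}\label{sec:results}

\subsection{Single-Input Single-Output (SISO) Setting}

\begin{theorem}\label{thm:siso}
For a generic SISO network with $k=\min\{K,J\}$,
\begin{align}
\AC(\mathcal H)\as\frac{k}{2k-1}.
\end{align}
If every node has $A$ antennas, the value is $Ak/(2k-1)$.
\end{theorem}

In particular, two single-antenna transmitters can serve any number of receivers at $2/3$ DoF. Theorem~\ref{thm:siso} is deduced from the MIMO result in Section~\ref{sec:closed}.

\subsection{Multiple-Input Multiple-Output (MIMO) Setting}

\begin{definition}[Rank Profile]
A tuple of nonnegative integers $(u_1,\dots,u_K;v_1,\dots,v_J;r)$ is a \emph{rank profile} of $\m H$ if there are precoders $\m U_i\in\C^{M_i\times u_i}$ of rank $u_i$ and combiners $\m V_j\in\C^{v_j\times N_j}$ of rank $v_j$ such that the block matrix $[\m V_j\m H_{ji}\m U_i]_{j,i}$ has rank $r$.
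\end{definition}

There are finitely many possible profiles, and each occurs on a constructible set of matrices. Hence generic matrices share one set $\mathcal S$ of rank profiles, which depends only on the antenna numbers.

\begin{theorem}\label{thm:main}
For every generic network, time-varying or time-invariant, $\AC(\mathcal H)\as d^\star$, where
\begin{align}\label{eq:main}
d^\star=\max\big\{d:\ \text{some }(\ve u;\ve v;r)\in\conv\mathcal S\text{ has }u_i\ge d,\ v_j\ge d\text{ for all }i,j,\text{ and }r\le d\big\}.
\end{align}
In the time-varying case, linear codes approach $d^\star$.
\end{theorem}

A one-shot linear scheme for $d$ sums requires $\m V_j\m H_{ji}\m U_i=\m I_d$ for all $i,j$, so its profile is $(d,\dots,d;d,\dots,d;d)$. The theorem says that it is necessary and sufficient to meet this requirement on average. Time sharing does not prove sufficiency, because the profiles being averaged need not compute anything. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}.

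The following form of \eqref{eq:main} is more convenient, both for proofs and for calculation.

\begin{definition}[Configuration]
A \emph{configuration} of $\m H$ is a tuple $\mathcal C=(G;U_1,\dots,U_K;I_1,\dots,I_J)$ of subspaces with $U_i\subseteq X_i$, $I_j\subseteq Y_j$, and
\begin{align}
G\subseteq U:=\textstyle\bigoplus_iU_i,\qquad \m H_jG\subseteq I_j\quad(j\in[J]).
\end{align}
Its vector of dimensions is $\dim\mathcal C$. We attach to it the numbers $u_i=\dim U_i$, $v_j=N_j-\dim I_j$ and $r=\dim U-\dim G$.
\end{definition}

One may think of $G$ as the inputs whose sources sum to zero, and of $I_j$ as the space that Rx-$j$ discards. Generic matrices share one set $\mathcal D$ of dimension vectors. Put $\mathcal P=\conv\mathcal D$ and
\begin{align}
\ve\delta(d)=\big((K-1)d;\ d,\dots,d;\ N_1-d,\dots,N_J-d\big).
\end{align}

\begin{lemma}\label{lem:equiv}
For $d\ge0$, we have $\ve\delta(d)\in\mathcal P$ if and only if $d\le d^\star$.
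\end{lemma}

\begin{proof}
Fix a generic $\m H$ and view convex combinations as expectations. A random subspace can be \emph{shrunk} to any smaller mean dimension by replacing it with $0$ with a suitable probability. It can similarly be \emph{enlarged}, using the ambient space.

Given a configuration, precoders with ranges $U_i$ and combiners with kernels $I_j$ have end-to-end rank at most $\dim U-\dim G$. So $\ve\delta(d)\in\mathcal P$ implies $d\le d^\star$.

Conversely, take random precoders and combiners attaining $d^\star$, with ranges $U_i$ and kernels $I_j$. Shrink $U_i$ and enlarge $I_j$ until $\E u_i=\E v_j=d^\star$. This does not increase the rank, so $G=\{\ve x\in U:\m H_j\ve x\in I_j\ \forall j\}$ has mean dimension at least $(K-1)d^\star$. Shrinking $G$ gives $\ve\delta(d^\star)\in\mathcal P$. Since $\ve\delta(0)\in\mathcal D$, convexity covers $0\le d\le d^\star$.
\end{proof}

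\begin{remark}[Computing $d^\star$]\label{rem:compute}
Configurations are the subrepresentations of the star-shaped quiver representation with arrows $\pi_i$ and $\m H_j$. A general representation of these dimensions has this form, since its map $X\to\bigoplus_iX_i$ is invertible. Schofield's criterion \cite{Sch} therefore lists $\mathcal D$ by integer arithmetic. For vectors indexed by $0,1,\dots,K+J$, let $\langle\ve a,\ve b\rangle=\sum_{l\ge0}a_lb_l-a_0\sum_{l\ge1}b_l$. Define $\ve a\hookrightarrow\ve a$, and for integer vectors $0\le\ve b\le\ve a$ with $\ve b\ne\ve a$ define recursively
\begin{align*}
\ve b\hookrightarrow\ve a\iff\langle\ve b',\ve a-\ve b\rangle\ge0\ \text{ for all }\ve b'\hookrightarrow\ve b .
\end{align*}
Then $\mathcal D=\{\ve b:\ve b\hookrightarrow(M;M_1,\dots,M_K;N_1,\dots,N_J)\}$. The proofs below do not use this remark.
\end{remark}

The definition of $d^\star$ is invariant under transposition of $\m H$. Each of the next two corollaries therefore also holds with transmitters and receivers interchanged.

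\begin{corollary}\label{cor:two}
For $K=J=2$, $d^\star$ equals \eqref{eq:DSJ}. For $K=2$ and $J=3$,
\begin{align}
d^\star=\min\Big\{\min_iM_i,\ \min_jN_j,\ \min_{j<l}\frac{\max\{M,N_j+N_l\}}3,\ \frac{\max\{M,N\}}4,\ \frac{\max\{2M,N\}}5\Big\}.
\end{align}
\end{corollary}

For example, two $2$-antenna transmitters deliver $2$ DoF to two $3$-antenna receivers, but only $9/5$ DoF to three.

\begin{corollary}\label{cor:many}
Let every receiver have $N_0$ antennas, let $M_1\le\dots\le M_K$, and put $m_s=M_1+\dots+m_s$. For every $J$,
\begin{align}\label{eq:d0}
d^\star\ge d_0:=\min\Big\{M_1,\ \min_{s\in[K]}\Big(\frac1{N_0}+\frac{s-1}{m_s}\Big)^{-1}\Big\}.
\end{align}
Equality holds if $d_0=M_1$, or if some $s$ attaining the inner minimum satisfies one of
\begin{align*}
\text{(a) }N_0\text{ divides }m_s\text{ and }m_s\le JN_0,\qquad\qquad\text{(b) }m_s^2+JN_0^2\le Jm_sN_0 .
\end{align*}
In particular, equality holds whenever $J\ge M^2/N_0$.
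\end{corollary}

\section{MIMO Generic Network: Proof of Theorem~\ref{thm:main}}

\subsection{Proof of Achievability}\label{sec:ach}

We first design a finite scheme for channel states that we are allowed to choose jointly, provided that each state on its own is generic.

\begin{definition}[Template]
Let $\xi=(\xi_1,\dots,\xi_w)$ be indeterminates. An $(L,T)$ \emph{template} consists of matrices $\m H^t$, $\m E_i^t$, $\m D_j^t$ over $\mathbb Q(\xi)$, for $t\in[T]$, of sizes $N\times M$, $M_i\times L$ and $L\times N_j$. Each map $\xi\mapsto\m H^t(\xi)\in\C^{N\times M}$ must be dominant, and
\begin{align}\label{eq:template}
\sum_{t=1}^T\m D_j^t\m H_{ji}^t\m E_i^t=\m I_L\qquad\text{for all }i,j.
\end{align}
\end{definition}

\begin{lemma}[Achievability via Templates]\label{lem:template}
If an $(L,T)$ template exists, then $\AC(\mathcal H)\ge L/T$ almost surely in both channel models. Linear codes suffice in the time-varying model.
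\end{lemma}

The proof is in Appendix~\ref{app:template}. It remains to build a template with $L/T=d^\star$, and we may assume $d^\star>0$. The first step is to represent $\ve\delta(d^\star)$ by nested configurations in general position.

\begin{lemma}[Chain Decomposition]\label{lem:chain}
There are integers $L,T$ with $L/T=d^\star$ such that a generic $\m H$ has configurations $\mathcal C^1\supseteq\dots\supseteq\mathcal C^T$, with dimension vectors independent of $\m H$, that satisfy the following for all $i,j$:
\begin{align}
&\textstyle\sum_tu_i^t=\sum_tv_j^t=\sum_tr^t=L,\label{eq:sums}\\
&(u_i^t-r^t)^+\text{ is nonincreasing in }t,\qquad(v_j^t-r^t)^+\text{ is nondecreasing in }t.\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega$ be a nonempty Zariski-open set of matrices whose set of dimension vectors is $\mathcal D$, and let $\m H\in\Omega$.

\emph{Step 1 (faces).} Componentwise sums and intersections of configurations are configurations, and
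\begin{align}\label{eq:modular}
\dim(\mathcal C+\mathcal C')+\dim(\mathcal C\cap\mathcal C')=\dim\mathcal C+\dim\mathcal C'.
\end{align}
If $\dim\mathcal C$ and $\dim\mathcal C'$ lie in a face $\mathcal F$ of $\mathcal P$, then so does $\dim(\mathcal C+\mathcal C')$, by \eqref{eq:modular}. Hence there is a largest configuration $\mathcal C_{\mathcal F}$ with dimension vector in $\mathcal F$. This vector is the unique maximizer of the coordinate sum on $\mathcal F$, so it is a vertex of $\mathcal P$ and does not depend on $\m H$. Taking $\mathcal F$ to be a vertex shows that each vertex is realized by exactly one configuration.

\emph{Step 2 (the chain).} The number $d^\star$ is rational, being the value of a linear program with integer data. Let $\mathcal F_1$ be the smallest face containing $\ve\delta(d^\star)$. If it is not a vertex, extend the ray from $\dim\mathcal C_{\mathcal F_1}$ through $\ve\delta(d^\star)$ until it leaves $\mathcal F_1$. The exit point is rational, and the smallest face containing it is some $\mathcal F_2\subsetneq\mathcal F_1$. Repeating this expresses $\ve\delta(d^\star)$ as a rational convex combination of the dimension vectors of $\mathcal C_{\mathcal F_1}\supseteq\mathcal C_{\mathcal F_2}\supseteq\cdots$. Let $T$ be a common denominator of the weights, and repeat each configuration in proportion to its weight. This gives a chain satisfying \eqref{eq:sums}.

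\emph{Step 3 (general position).} We claim that for generic $\m H$, the configuration at any vertex satisfies
\begin{align}\label{eq:general}
\dim(G\cap X_i)=(u_i-r)^+,\qquad\dim Y_j/(I_j+\m H_jU)=(v_j-r)^+
\end{align}
for all $i,j$. Start from any $\m H\in\Omega$ and its configuration at that vertex. Since $G$ has codimension $r$ in $U$, there is an automorphism $\m S$ of $X$, arbitrarily close to the identity and preserving $U$, for which $G'=\m SG$ satisfies the first equality for all $i$. Then $(G';U_i;I_j)$ is a configuration of $\m H\m S^{-1}$. Adding an arbitrarily small matrix that vanishes on $G'$ gives all the induced maps $U/G'\to Y_j/I_j$ maximal rank, which is the second equality.

Thus the matrices having a configuration at this vertex that satisfies \eqref{eq:general} form a dense constructible set. The claim follows by uniqueness. Along the chain, both $G^t\cap X_i$ and $I_j^t+\m H_jU^t$ decrease with $t$, so \eqref{eq:general} implies \eqref{eq:mono}.
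\end{proof}

Condition \eqref{eq:mono} supplies the hypothesis of the next lemma, which is proved in Appendix~\ref{app:packing}.

\begin{lemma}[Polynomial Packing]\label{lem:packing}
Let $(\ell_g)$ and $(k_c)$ be finite lists of nonnegative integers with equal sums. Suppose that
\begin{align}\label{eq:excess}
\varepsilon_s=\#\{g:\ell_g\ge s\}-\#\{c:k_c\ge s\}
\end{align}
has $\varepsilon_s^+$ nonincreasing in $s\ge1$. Then there is a matrix $\m R$ over $\mathbb Q[\theta]$, with $\deg\m R[c,g]\le k_c-\ell_g$, that acts injectively from $\bigoplus_gP_{\ell_g}$ to $\bigoplus_cP_{k_c}$.
\end{lemma}

We now construct the template from the chain in Lemma~\ref{lem:chain}.

\emph{Step 1 (the channel states).} Assign a length in $\{0,\dots,T\}$ to every antenna and to every $g\in[M]$. If $a$ is the $k$-th antenna of Tx-$i$ and $b$ is the $k$-th antenna of Rx-$j$, put
\begin{align}
\alpha_a=\#\{t:\dim U_i^t\ge k\},\quad\beta_b=\#\{t:\dim I_j^t\ge k\},\quad\gamma_g=\#\{t:\dim G^t\ge g\}.
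\end{align}
Let $\m\Phi(\theta)$ and $\m\Psi(\theta)$ be $M\times M$ and $N\times M$ polynomial matrices with
\begin{align}\label{eq:degrees}
\deg\m\Phi[a,g]\le\alpha_a-\gamma_g,\qquad\deg\m\Psi[b,g]\le\beta_b-\gamma_g .
\end{align}
Let $\m A$ and $\m B$ be block diagonal, with blocks $\m A_j$ of size $N_j$ and $\m B_i$ of size $M_i$. Take $\xi$ to consist of all coefficients permitted by \eqref{eq:degrees} and all entries of these blocks. Define
\begin{align}\label{eq:states}
\m H^t(\xi)=\m A\,\m\Psi(t)\,\m\Phi(t)^{-1}\m B,\qquad t\in[T].
\end{align}

To see that these maps are defined and dominant, take a generic $\m H$ and its chain. Choose bases of $X_i$, $Y_j$ and $X$ in which every $U_i^t$, $I_j^t$ and $G^t$, respectively, is spanned by an initial segment. Use them as the columns of $\m B_i^{-1}$, $\m A_j$ and a matrix $\m W$. If $\gamma_g\ge1$, column $g$ of $\m W$ lies in $G^{\gamma_g}\subseteq U^{\gamma_g}$, and $\m H_j$ maps it into $I_j^{\gamma_g}$. So the constant matrices $\m\Phi=\m B\m W$ and $\m\Psi=\m A^{-1}\m H\m W$ obey \eqref{eq:degrees}. At this value of $\xi$, the matrix $\m\Phi(t)$ is invertible and $\m H^t(\xi)=\m H$.

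\emph{Step 2 (the signal spaces).} Work over $\mathbb F=\mathbb Q(\xi)$, and identify each polynomial in $P_T$ with its values at $\theta=1,\dots,T$. Put
\begin{align*}
\mathcal U_i=\bigoplus_{a\in\text{Tx-}i}P_{\alpha_a},\qquad\mathcal U=\bigoplus_i\mathcal U_i,\qquad\mathcal I_j=\bigoplus_{b\in\text{Rx-}j}P_{\beta_b}\subseteq\mathcal Y_j=P_T^{N_j},\qquad\mathcal G=\bigoplus_gP_{\gamma_g}.
\end{align*}
By \eqref{eq:sums}, $\dim\mathcal U_i=\dim\mathcal Y_j/\mathcal I_j=L$ and $\dim\mathcal G=(K-1)L$. Let $\m\Psi_j$ be the $j$-th block row of $\m\Psi$. By \eqref{eq:degrees}, $\m\Phi\mathcal G\subseteq\mathcal U$ and $\m\Psi_j\mathcal G\subseteq\mathcal I_j$. Hence $\mathcal Z=\mathcal U/\m\Phi\mathcal G$ has dimension $L$, and there are well-defined maps
\begin{align}\label{eq:maps}
\mathcal U_i\longrightarrow\mathcal Z\longrightarrow\mathcal Y_j/\mathcal I_j .
\end{align}
The first is induced by inclusion. The second applies $\m\Psi_j(t)\m\Phi(t)^{-1}$ to the value at each $t$. We show that both are isomorphisms.

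\emph{Step 3 (the transmitters).} It suffices to show $\m\Phi\mathcal G\cap\mathcal U_i=0$, that is, that the rows of $\m\Phi$ outside Tx-$i$ map $\mathcal G$ injectively to $\bigoplus_{i'\ne i}\mathcal U_{i'}$. For this map, \eqref{eq:excess} reads
\begin{align*}
\varepsilon_s=\dim G^s-\textstyle\sum_{i'\ne i}u_{i'}^s=u_i^s-r^s\qquad(s\in[T]),
\end{align*}
and $\varepsilon_s=0$ for $s>T$. By \eqref{eq:sums}, \eqref{eq:mono} and Lemma~\ref{lem:packing}, the map is injective for some value of $\xi$. Its determinant is then a nonzero polynomial in $\xi$, so it is injective over $\mathbb F$.

\emph{Step 4 (the receivers).} Pair $p,p'\in P_T$ by
\begin{align*}
\sum_{t=1}^T\frac{p(t)p'(t)}{\prod_{t'\ne t}(t-t')} .
\end{align*}
This pairing is nondegenerate. By Lagrange interpolation it vanishes when $\deg pp'\le T-2$. So the annihilator of $P_\ell$ is $P_{T-\ell}$.

Suppose that $\ve\eta\in\mathcal Y_j$ annihilates both $\mathcal I_j$ and the image of $\mathcal U$. The first condition gives $\ve\eta\in\bigoplus_bP_{T-\beta_b}$. The second says that the values $\ve\zeta(t)=-\m\Phi(t)^{-\top}\m\Psi_j(t)^\top\ve\eta(t)$ define an element of $\bigoplus_aP_{T-\alpha_a}$. Consider the map
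\begin{align}\label{eq:dualmap}
\big[\m\Phi^\top\ \ \m\Psi_j^\top\big]:\ \bigoplus_aP_{T-\alpha_a}\oplus\bigoplus_{b\in\text{Rx-}j}P_{T-\beta_b}\longrightarrow\bigoplus_gP_{T-\gamma_g}.
\end{align}
The image of $(\ve\zeta,\ve\eta)$ vanishes at $T$ points, so it is zero. The degree bounds of Lemma~\ref{lem:packing} for \eqref{eq:dualmap} are exactly \eqref{eq:degrees}. For $s\in[T]$ and $t=T+1-s$,
\begin{align*}
\varepsilon_s=(M-\dim U^t)+(N_j-\dim I_j^t)-(M-\dim G^t)=v_j^t-r^t .
\end{align*}
As in Step~3, \eqref{eq:dualmap} is injective over $\mathbb F$. Hence $\ve\eta=0$, and the second map in \eqref{eq:maps} is onto.

\emph{Step 5 (the template).} Fix an identification $\mathcal Z=\mathbb F^L$. Tx-$i$ represents its message in $\mathcal Z$ by the unique $\ve x_i\in\mathcal U_i$ in that class, and sends $\m B_i^{-1}\ve x_i(t)$ in state $t$. Rx-$j$ applies $\m A_j^{-1}$ in every state, reduces modulo $\mathcal I_j$, and inverts the second map in \eqref{eq:maps}. It obtains the class of $\sum_i\ve x_i$, which is the sum of the messages. These $\mathbb F$-linear operations satisfy \eqref{eq:template}. Lemma~\ref{lem:template} now gives $\AC(\mathcal H)\ge d^\star$ almost surely. \hfill$\square$

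\begin{remark}
For the $3\times3$ SISO network, one may take $(L,T)=(3,5)$. The chain is $(X;X_i;Y_j)$ twice, then $(0;X_i;0)$ once, then the zero configuration twice. Thus $\alpha_a=3$ and $\beta_b=\gamma_g=2$. Each transmitter sends a quadratic polynomial in $\theta$, the matrix $\m\Phi$ is linear in $\theta$, and $\m\Psi$ is constant.
\end{remark}

\subsection{Proof of Converse}\label{sec:conv}

The idea is to condition the inputs on the desired sum, and then to replace their conditional distribution by a random subspace. The next lemma makes this replacement. It is proved in Appendix~\ref{app:BL}.

\begin{lemma}[Subspace Bound]\label{lem:BL}
Let $\varphi$ be a monotone submodular function on the subspaces of a finite-dimensional space $V$, with $0\le\varphi(W)\le\dim W$. For any subspaces $W_1,\dots,W_m$, there is a finitely supported random subspace $B$ such that
\begin{align*}
\E\dim V/B\ge\varphi(V),\qquad\E\dim(W_l+B)/B\le\varphi(W_l)\quad(l\in[m]).
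\end{align*}
\end{lemma}

Almost surely, every $\m H(\nu)$ has profile set $\mathcal S$. Fix such a realization, a feasible pair $(L,n)$, and codes with $\mathrm{MSE}=O(\sigma^2)$. Constants in $O(\cdot)$ do not depend on $\rho$. Let $\q{\ve a}$ round the real and imaginary parts of $\ve a$ to multiples of $\sigma$. The maximum-entropy bound for integer variables with a given second moment yields two facts.
\begin{itemize}
\item[(F1)] If $\ve a\in\C^k$ and $\E\|\ve a\|^2=O(1)$, then $\Ent(\q{\ve a})\le k\log\rho+O(1)$.
\item[(F2)] If a function of $\ve b$ estimates $\ve a$ with mean-squared error $O(\sigma^2)$, then $\Ent(\q{\ve a}\mid\ve b)=O(1)$.
\end{itemize}
Symbols without a time index denote whole blocks. The stacked input is $\ve x$, and $\bar{\ve y}_j=\ve y_j-\ve z_j$.

\emph{Step 1 (entropy bounds).} By (F2), $\Ent(\q{\ve f}\mid\ve y_j)=O(1)$. The noise is independent of the sources, so
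\begin{align*}
I(\q{\ve f};\ve y_j\mid\q{\bar{\ve y}_j})\le h(\ve y_j-\q{\bar{\ve y}_j})-h(\ve z_j)=O(1).
\end{align*}
Together these give
\begin{align}\label{eq:decode}
\Ent(\q{\ve f}\mid\q{\bar{\ve y}_j})=O(1).
\end{align}
Let $\ve s_{-i}$ denote the sources other than $\ve s_i$. Both $\Ent(\q{\ve f})$ and $\Ent(\q{\ve f}\mid\ve s_{-i})$ equal $L\log\rho+O(1)$, by (F1) and the boundedness of Gaussian densities. Also $\Ent(\q{\bar{\ve y}_1}\mid\q{\ve x_i},\ve s_{-i})=O(1)$ by (F2). Using \eqref{eq:decode}, (F1) and the independence of the transmitters, we obtain
\begin{align}
\Ent(\q{\ve x_i})&\ge\Ent(\q{\ve f}\mid\ve s_{-i})-O(1)\ge L\log\rho-O(1),\label{eq:c1}\\
\Ent(\q{\bar{\ve y}_j}\mid\q{\ve f})&=\Ent(\q{\bar{\ve y}_j})-\Ent(\q{\ve f})+O(1)\le(nN_j-L)\log\rho+O(1),\label{eq:c2}\\
\Ent(\q{\ve x}\mid\q{\ve f})&\ge\textstyle\sum_i\Ent(\q{\ve x_i})-L\log\rho-O(1).\label{eq:c3}
\end{align}
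Take all limits along a fixed nonprincipal ultrafilter on the integer values of $\rho$, so that bounded sequences converge. Put $e_i=\lim\Ent(\q{\ve x_i})/\log\rho$. By \eqref{eq:c1} and (F1), $L\le e_i\le nM_i$.

\emph{Step 2 (one channel use at a time).} Let $V$ be the space of row vectors of length $M$. For a subspace $W\subseteq V$, fix a matrix $\m A_W$ with row space $W$, and define
\begin{align}
\varphi_\nu(W)=\lim\frac{\Ent\big(\q{\m A_W\ve x(\nu)}\ \big|\ \q{\ve x(1)},\dots,\q{\ve x(\nu-1)},\q{\ve f}\big)}{\log\rho}.
\end{align}
By (F2), this does not depend on the choice of $\m A_W$ and is monotone in $W$. By (F1), it is at most $\dim W$. Up to $O(1)$ entropy, the rounded observations for $W$ and $W'$ jointly determine the one for $W+W'$, and each determines the one for $W\cap W'$. So $\varphi_\nu$ inherits submodularity from entropy.

By (F2), the past rounded inputs determine the past values of $\q{\bar{\ve y}_j}$ up to $O(1)$ entropy. The chain rule, \eqref{eq:c2} and \eqref{eq:c3} therefore give
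\begin{align}\label{eq:single}
\sum_\nu\varphi_\nu(V)\ge\sum_ie_i-L,\quad\sum_\nu\varphi_\nu(\operatorname{row}\pi_i)\le e_i,\quad\sum_\nu\varphi_\nu(\operatorname{row}\m H_j(\nu))\le nN_j-L .
\end{align}

\emph{Step 3 (extracting a profile).} Apply Lemma~\ref{lem:BL} to each $\varphi_\nu$ with these $K+J$ row spaces. Let $G\subseteq X$ be the annihilator of $B$, so that $\dim G=\dim V/B$ and $\dim\m A_WG=\dim(W+B)/B$. Choose $\nu$ uniformly from $[n]$. By \eqref{eq:single},
\begin{align*}
\E\dim G\ge\frac{\sum_ie_i-L}n,\qquad\E\dim\pi_iG\le\frac{e_i}n,\qquad\E\dim\m H_j(\nu)G\le N_j-\frac Ln .
\end{align*}
Enlarge $\pi_iG$ to a random subspace $U_i$ of mean dimension exactly $e_i/n$. Take precoders with ranges $U_i$ and combiners with kernels $\m H_j(\nu)G$. Their profile lies in $\mathcal S$, and $\E u_i\ge L/n$ and $\E v_j\ge L/n$. The end-to-end map vanishes on $G$, so
\begin{align*}
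\E r\le\sum_i\frac{e_i}n-\E\dim G\le\frac Ln .
\end{align*}
Hence $L/n\le d^\star$, and Theorem~\ref{thm:main} is proved. \hfill$\square$

\section{Closed Forms}\label{sec:closed}

Throughout this section, $\m H$ is a fixed generic matrix.

\subsection{Proof of Corollary~\ref{cor:many} and Theorem~\ref{thm:siso}}

Put $p=1-d_0/N_0$. By \eqref{eq:d0}, $p\ge0$ and $pm_s\ge(s-1)d_0$ for all $s$. With probability $1-p$, take the zero configuration. Otherwise take $I_j=Y_j$ and $G=U$, with $U_i\in\{0,X_i\}$ chosen at random so that its unconditional mean dimension is $\min\{pM_i,d_0\}$. Then $\E\dim I_j=N_0-d_0$ and, with $m_0=0$,
\begin{align*}
\E\dim G=\min_{0\le s\le K}\{pm_s+(K-s)d_0\}\ge(K-1)d_0 .
\end{align*}
Enlarging the $U_i$ and shrinking $G$ gives $\ve\delta(d_0)\in\mathcal P$. Thus $d^\star\ge d_0$.

Clearly $d^\star\le M_1$. Now let $m=m_s$ satisfy (a) or (b). We claim that every subspace $G'\subseteq X_1\oplus\dots\oplus X_s$ satisfies
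\begin{align}\label{eq:balanced}
\frac{\dim G'}m\le\frac1{JN_0}\sum_j\dim\m H_jG'.
\end{align}
Under (a), any $m/N_0$ of the maps $\m H_j$ are jointly injective on $X_1\oplus\dots\oplus X_s$. Averaging over these sets of receivers gives \eqref{eq:balanced}.

Under (b), suppose that \eqref{eq:balanced} fails. Maximize $\dim G'/m-\sum_j\dim I_j/(JN_0)$ over tuples with $\m H_jG'\subseteq I_j$. As in \eqref{eq:modular}, there is a largest maximizer. The generic set of dimension vectors is invariant under permutations of the receivers, so the $I_j$ of the largest maximizer have a common dimension $yN_0$. Write its $\dim G'$ as $xm$, so that $x>y$. Subspaces of these dimensions have $m^2x(1-x)+JN_0^2y(1-y)$ parameters, and each choice imposes $JmN_0x(1-y)$ independent linear conditions on $\m H$. Since such subspaces exist for generic $\m H$,
\begin{align*}
0\le m^2x(1-x)+JN_0^2y(1-y)-JmN_0x(1-y)<x(1-y)(m^2+JN_0^2-JmN_0)\le0,
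\end{align*}
a contradiction.

Take a random configuration with mean $\ve\delta(d^\star)$, and let $G'=G\cap(X_1\oplus\dots\oplus X_s)$. Then $\dim G'\ge\dim G-\sum_{i>s}u_i$, whose mean is $(s-1)d^\star$. So \eqref{eq:balanced} gives $(s-1)d^\star/m\le1-d^\star/N_0$, and $d^\star\le d_0$.

Suppose $J\ge M^2/N_0$ and let $s$ attain the inner minimum. If $m_s>N_0$, then (b) holds. Otherwise the inner minimum is at least $m_s/s\ge M_1$, so $d_0=M_1$. This proves Corollary~\ref{cor:many}.

For Theorem~\ref{thm:siso}, transpose if necessary so that $K\le J$. With $A$ antennas at each node, the $s$-th term of \eqref{eq:d0} is $As/(2s-1)$. It is smallest at $s=K$, where (a) holds. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:two}}

Let $K=2$, $J=3$, $0\le d\le\min\{M_1,M_2\}$ and $Z_j=\ker\m H_j$. Then $\ve\delta(d)\in\mathcal P$ if and only if some random $G\subseteq X$ has
\begin{align*}
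\E\dim G\le d,\qquad\E\dim(G\cap Z_j)\ge2d-N_j\quad(j\in[3]).
\end{align*}
Necessity follows from rank and nullity. For sufficiency, enlarge $G$ to mean dimension $d$, and then enlarge $\pi_iG$ and $\m H_jG$ to obtain $U_i$ and $I_j$. By linear programming duality, such a $G$ exists if and only if, for all $\ve p\ge0$,
\begin{align}\label{eq:support}
\sum_jp_j(2d-N_j)-d\le\psi(\ve p):=\max_G\Big\{\sum_jp_j\dim(G\cap Z_j)-\dim G\Big\}.
\end{align}
If $p_j\ge1$, a maximizer may be taken to contain $Z_j$. In that range $\psi$ has slope $\dim Z_j\ge2d-N_j$ in $p_j$. So it suffices to check $\ve p\in[0,1]^3$.

Classically, a space with three subspaces is a direct sum of lines, each lying in the $Z_j$ with $j$ in some set $S$, and of planes that the $Z_j$ meet in three distinct lines. The function $\psi$ is additive over direct sums, as one sees by intersecting $G$ with one summand and projecting it to the other. On the cube, a line contributes $(\sum_{j\in S}p_j-1)^+$ and a plane contributes $(p_1+p_2+p_3-2)^+$. Thus $\psi$ is affine on the cells of a subdivision whose vertices are $\{0,1\}^3$ and $(\frac12,\frac12,\frac12)$. At these vertices,
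\begin{align*}
\psi(\ve 1_S)=\sum_{j\in S}\dim Z_j-\dim\sum_{j\in S}Z_j,\qquad\psi(\tfrac12,\tfrac12,\tfrac12)=\tfrac12\dim(Z_1\cap Z_2\cap Z_3).
\end{align*}
The $Z_j$ are in general position. For $|S|=1$, for $|S|=2$ and at the center, \eqref{eq:support} therefore becomes
\begin{align*}
d\le N_j,\qquad3d\le\max\{M,N_j+N_l\},\qquad4d\le\max\{M,N\}.
\end{align*}
For $|S|=3$ it becomes $5d\le\max\{2M,N\}$ if all $N_j\le M$. If instead, say, $N_3>M$, then both this inequality and the condition for $|S|=3$ follow from $2d\le M$ and $3d\le\max\{M,N_1+N_2\}$. This proves the formula for $J=3$. The case $J=2$ is the same argument with $p_3=0$. \hfill$\square$

\section{Discussion}

Three questions remain. First, the recursion in Remark~\ref{rem:compute} may produce exponentially many points, and we have not found a single closed form for all antenna numbers. Second, the converse applies to any time-invariant channel, including a rank-deficient one, if $\mathcal S$ is replaced by the profile set of that channel. Achievability uses genericity, and we do not determine the DoF of nongeneric channels. Third, the codes approach $d^\star$ only as the block length grows, whereas \cite{DSJ} attains \eqref{eq:DSJ} in three channel uses. The best rate at a given block length is not addressed here.

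\section{Conclusion}

The AirComp DoF of a generic Gaussian network was characterized for all numbers of transmitters, receivers and antennas. Any code yields a random choice of subspaces that meets the one-shot rank condition on average, and any such choice yields codes through a matrix-fraction description of the channel. In particular, a generic SISO network computes more than half a sum per channel use, however many nodes it has.

\appendices

\section{Proof of Lemma~\ref{lem:template}}\label{app:template}

\emph{Outline.} We turn the template into an identity between polynomials. In phase $t$, the nodes evaluate these polynomials at points $\xi$ where $\m H^t(\xi)$ equals the actual channel. Each receiver recovers its entire output polynomial, so different phases may use unrelated points.

Choose a nonzero $q\in\mathbb Z[\xi]$ such that all $q\m H^t$, $q\m E_i^t$ and $q\m D_j^t$ have entries in $\mathbb Z[\xi]$, and let $\kappa$ bound their total degrees. Let $\Pi_m$ be the space of polynomials in $\xi$ of total degree at most $m$. Put
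\begin{align*}
\Delta=\dim\Pi_m=\binom{m+w}{w},\qquad\Delta'=\dim\Pi_{m+2\kappa}.
\end{align*}
Then $\Delta/\Delta'\to1$ as $m\to\infty$. Tx-$i$ uses $L\Delta$ data symbols as the coefficients of $\ve p_i\in\Pi_m^L$. Define
\begin{align*}
\ve a_i^t=q\m E_i^t\ve p_i,\qquad\ve b_j^t=\sum_iq\m H_{ji}^t\ve a_i^t\in\Pi_{m+2\kappa}^{N_j}.
\end{align*}
By \eqref{eq:template},
\begin{align}\label{eq:formal}
\sum_tq\m D_j^t\ve b_j^t=q^3\sum_i\ve p_i .
\end{align}
Multiplication by $q^3$ is injective. So the coefficients of $\sum_i\ve p_i$ are fixed linear functions of those of $\ve b_j^1,\dots,\ve b_j^T$.

Suppose the channel equals $\m H^t(\xi)$ at a point with $q(\xi)\ne0$, and each Tx-$i$ sends $\mu\ve a_i^t(\xi)$. Then Rx-$j$ receives $\mu\ve b_j^t(\xi)/q(\xi)$ plus noise.

\subsection{Time-Varying Channels}

Use $T$ phases of $\Delta'$ channel uses each. Consider the $\Delta'$-tuples of points at which $q\ne0$ and on which evaluation of $\Pi_{m+2\kappa}$ is injective. They form a nonempty Zariski-open set. The $\Delta'$-fold product of $\m H^t$ is dominant, so the image of this set contains a nonempty Zariski-open set. Almost surely, therefore, the channel matrices of phase $t$ are the values of $\m H^t$ on such a tuple. The nodes agree on one and transmit as above.

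Take the data symbols to be source symbols, and choose $\mu>0$, independently of $\rho$, to meet the power constraints. Each receiver interpolates its polynomials $\ve b_j^t$ and applies \eqref{eq:formal}. Its error is a fixed linear function of the noise, so $\mathrm{MSE}=O(1/\rho)$. The rate $L\Delta/(T\Delta')$ tends to $L/T$.

\subsection{Time-Invariant Channels}

We use the following consequence of Kleinbock's theorem \cite[Theorem~1.1]{Kle}. Let $f_1,\dots,f_k$ be holomorphic on an open subset of $\C^w$, with $1,f_1,\dots,f_k$ linearly independent over $\mathbb R$. Then for almost every $\xi$ and every $\omega>(k-1)/2$, only finitely many $(c_0,\ve c)\in\mathbb Z\times(\mathbb Z^k\setminus\{0\})$ satisfy $|c_0+\sum_lc_lf_l(\xi)|\le\|\ve c\|_\infty^{-\omega}$.

Apply this to the nonconstant monomials in $\Pi_{m+2\kappa}$. For $\xi$ outside a null set $\mathcal N$, no nonzero integer polynomial vanishes at $\xi$, and there is $c(\xi)>0$ with
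\begin{align}\label{eq:dioph}
|b(\xi)|\ge c(\xi)\|b\|_\infty^{-\Delta'/2}\qquad\text{for all nonzero }b\in\Pi_{m+2\kappa}\cap\mathbb Z[\xi].
\end{align}
Here $\|b\|_\infty$ is the largest absolute value of a coefficient.

A dominant map is a submersion on a nonempty Zariski-open set, and the image of that set has full measure. Cover the set by countably many charts in which the map is a coordinate projection. Fubini's theorem then shows that almost every $\m H$ equals $\m H^t(\xi^t)$ for some $\xi^t\notin\mathcal N$. Fix such a point for each $t$.

Let $Q=\lceil\rho^{1/(\Delta'+4)}\rceil$, and let the data symbols be digits in $\{0,\dots,Q-1\}$. A \emph{round} consists of $T$ channel uses, one for each point $\xi^t$. The power constraints allow $\mu$ of order $1/Q$. The coefficients of $\ve b_j^t$ are integers of size $O(Q)$. By \eqref{eq:dioph}, distinct candidates for $\ve b_j^t$ give noiseless outputs separated by at least a constant times $Q^{-\Delta'/2-1}$. Since $\sigma$ is of order $Q^{-\Delta'/2-2}$, nearest-point decoding fails with probability $O(e^{-c'Q^2})$ for some $c'>0$. When it succeeds, \eqref{eq:formal} gives every receiver $L\Delta$ exact integer sums of digits.

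To send Gaussian sources, clip each real and imaginary part to $[-Q,Q]$ and quantize it uniformly to $Q^\ell$ levels, where $\ell=\lceil\Delta'/2\rceil+3$. The step size is $O(\sigma)$. Send the $\ell$ base-$Q$ digits of each quantizer index in separate rounds. The digit sums determine the sum of the quantized values, and each receiver clips its estimates to $[-KQ,KQ]$.

Quantization contributes $O(\sigma^2)$ to the MSE. Source clipping and decoding errors contribute $O(Q^2e^{-c''Q^2})=o(1/\rho)$ for some $c''>0$. Thus $(L\Delta,2\ell T)$ is feasible, and its rate tends to $L/T$ as $m\to\infty$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:packing}}\label{app:packing}

\emph{Outline.} Call the inputs $p_g\in P_{\ell_g}$ \emph{items} and the outputs \emph{bins}. Long items get their own bins. Short items fill the remaining room consecutively, as in McNaughton's wrap-around rule \cite{McN}.

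Discard items and bins of length zero. Let $\tau$ be the largest $s$ with $\varepsilon_s>0$, or $0$ if there is none. An item or bin is \emph{short} if its length is at most $\tau$, and \emph{long} otherwise. Entries of $\m R$ not specified below are zero.

\emph{Step 1 (short bins).} For $s\le\tau$, the hypothesis gives $\varepsilon_s\ge\varepsilon_{s+1}$. So there are at least as many items as bins of length exactly $s$. Pair each short bin with an item of the same length, use the multiplier $1$, and remove these pairs. All remaining bins are long.

\emph{Step 2 (long items).} Since $\varepsilon_s\le0$ for $s>\tau$, matching in decreasing order of length assigns each long item $g$ to its own \emph{host} bin $c$ with $k_c\ge\ell_g$. Let $\m R[c,g]$ be monic of degree $k_c-\ell_g$ with rational roots. Choose all these roots, over all hosts, to be distinct, and call them \emph{test points}. The other bins are \emph{free}. A free bin $c$ has $k_c$ \emph{cells}, one for each of its coefficients, in increasing order of degree.

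\emph{Step 3 (short items).} Arrange all cells in a line, bin by bin, followed by the test points. Because the two lists have equal sums, the length of this line equals the total length of the remaining short items. Give these items consecutive intervals of their own lengths. A free bin is longer than every short item, so an item $g$ whose interval starts in a free bin $c$ is of one of two kinds.
\begin{itemize}
\item Its interval lies inside $c$ and starts at degree $s$. Set $\m R[c,g]=\theta^s$.
\item It is \emph{split}: it has the last $e$ cells of $c$, with $0<e<\ell_g$. Write $p_g=p_g^{\rm lo}+\theta^{\ell_g-e}p_g^{\rm hi}$ with $p_g^{\rm lo}\in P_{\ell_g-e}$. Set $\m R[c,g]=\theta^{k_c-\ell_g}$, which puts $p_g^{\rm hi}$ in those $e$ cells. If the interval continues into a free bin $c'$, set $\m R[c',g]=1$, which puts $p_g^{\rm lo}$ in the cells that $g$ has there.
\end{itemize}
Finally, for each short item $g$ and host $c$, let $\m R[c,g]$ equal $1$ at the test points of $c$ that lie in the interval of $g$, and $0$ at the other test points of $c$. There are fewer than $k_c-\ell_g$ test points in $c$, so interpolation respects the degree bound.

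\emph{Step 4 (injectivity).} Suppose that all outputs vanish. Evaluating the hosts at their test points shows that each short item vanishes at the test points in its own interval.

If a split item leaves a free bin, its cells in that bin contain only its own high part and possibly some of the high part of the split item that enters the bin. Passing through the free bins from left to right shows that all high parts vanish.

An item whose interval contains test points now has degree less than the number of those points. So it is zero.

Next pass through the free bins from right to left. In each bin, the item that leaves it, if there is one, is already known to be zero. The remaining contributions occupy disjoint cells, so they vanish. This includes the low part of the entering item, which is therefore zero.

Thus all short items are zero. Each host output is then a nonzero polynomial times its long item, so the long items are zero too. \hfill$\square$

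\section{Proof of the Subspace Bound}\label{app:BL}

Only finitely many dimension vectors occur. By linear programming duality, it suffices to prove that
\begin{align}\label{eq:BL}
\varphi(V)\le\lambda+\sum_lp_l\varphi(W_l)
\end{align}
whenever $\ve p\ge0$ and $\lambda$ satisfy
\begin{align}\label{eq:BLcond}
\dim V/B\le\lambda+\sum_lp_l\dim(W_l+B)/B\qquad\text{for all }B\subseteq V.
\end{align}
We use induction on $\dim V$. The choice $B=V$ gives $\lambda\ge0$, which settles $\dim V=0$. The pairs $(\ve p,\lambda)$ form a polyhedron in the nonnegative orthant, so it is enough to prove \eqref{eq:BL} at a vertex.

Suppose first that \eqref{eq:BLcond} is tight for some $B\ne0,V$. On $V/B$, the function $W/B\mapsto\varphi(W)-\varphi(B)$ satisfies the hypotheses of the lemma, and the subspaces $(W_l+B)/B$ satisfy \eqref{eq:BLcond} with the same $(\ve p,\lambda)$. For $B'\subseteq B$, subtract the equality at $B$ from the inequality at $B'$. This shows that the subspaces $W_l\cap B$ of $B$ satisfy \eqref{eq:BLcond} with $(\ve p,0)$. Adding the two inductive bounds and using submodularity gives
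\begin{align*}
\varphi(V)\le\lambda+\sum_lp_l\big[\varphi(W_l+B)-\varphi(B)+\varphi(W_l\cap B)\big]\le\lambda+\sum_lp_l\varphi(W_l).
\end{align*}

Otherwise, the $m+1$ independent tight constraints at the vertex are among $p_l=0$ for $l\in[m]$ and the two cases $B=0$ and $B=V$ of \eqref{eq:BLcond}. If $\ve p=0$, then $\lambda\ge\dim V\ge\varphi(V)$. If not, exactly one $p_l$ is positive and $\lambda=0$. Then $B=W_l$ forces $W_l=V$, and $B=0$ forces $p_l\ge1$. So \eqref{eq:BL} holds in this case as well. \hfill$\square$

\end{document}
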